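\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\PH}{\mathbb P_H}
\newcommand{\PA}{\mathbb P_A}
\newcommand{\Pm}{\mathscr P_-}
\newcommand{\Es}{\mathcal E_*}
\newcommand{\Hh}{\dot H^{1/2}}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathcal X}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Nc}{\mathcal N}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\lec}{\lesssim}
\newcommand{\pv}{\operatorname{pv}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

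\title[Angled crests with non-Lipschitz velocity]{Wellposedness of the 2D water wave equation with angled crests and non-Lipschitz velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two dimensional gravity water wave equation for interfaces with angled crests and cusps, at which the Taylor coefficient $-\frac{\partial P}{\partial\mathbf n}$ vanishes. Wu proved that a local solution exists when a weighted energy is finite, and that it is unique among limits of smooth solutions. We lower the required regularity by one derivative and remove the restriction in the uniqueness statement. If $Z$ is the interface in the Riemann mapping variable, it suffices that $\bar Z_t$ and $1/Z_{,\al}-1$ lie in $H^1$ and that $\bar Z_{t,\al}/Z_{,\al}$ lies in $\Hh$. In particular the velocity need not be Lipschitz. The solution is unique among all distributional solutions in this class, and it satisfies a H\"older stability inequality.
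\end{abstract}

\maketitle

\section{Introduction}

We are concerned with an ideal irrotational fluid of unit density and infinite depth, lying in the plane below air of density zero. Gravity is $-\mathbf k$, where $\mathbf k$ is the upward unit vector, and there is no surface tension. If the fluid fills the domain $\Omega(t)$ with boundary $\Sigma(t)$, its velocity $\mathbf v$ and pressure $P$ satisfy
\begin{equation}\label{euler}
\begin{cases}
\mathbf v_t+(\mathbf v\cdot\nabla)\mathbf v=-\mathbf k-\nabla P,\quad \operatorname{div}\mathbf v=\operatorname{curl}\mathbf v=0&\text{in }\Omega(t),\\
P=0\ \text{ on }\Sigma(t),\qquad \Sigma(t)\text{ moves with the fluid}.
\end{cases}
\end{equation}
The Cauchy problem is governed by the Taylor coefficient $-\frac{\partial P}{\partial\mathbf n}$, where $\mathbf n$ is the outer normal.

Nalimov \cite{na} solved \eqref{euler} locally in time for small Sobolev data. Wu \cite{wu1} treated arbitrary data by showing that the Taylor coefficient of a smooth interface has a positive lower bound. The regularity was later lowered by, among others, Alazard, Burq \& Zuily \cite{abz}, Hunter, Ifrim \& Tataru \cite{hit}, and Ai, Ifrim \& Tataru \cite{ait}. These results depend on the lower bound, which fails at an angled crest.

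Kinsey \& Wu \cite{kw} found an energy estimate that needs no such bound. Let $Z$ be the interface in the Riemann mapping variable $\al$, let $U=\bar Z_t$ be the conjugate velocity, and put $W=1/Z_{,\al}$ and $D=W\partial_\al$. A crest is a zero of $W$. The energy is
\begin{equation}\label{wuE}
\begin{aligned}
\mathcal E={}&\|U_\al\|_{L^2}^2+\|W_\al\|_{L^2}^2+\|DU\|_{\Hh}^2\\
&+\|D^2U\|_{L^2}^2+\|D^2W\|_{L^2}^2+\|WD^2U\|_{\Hh}^2+|W(0)|^2 .
\end{aligned}
\end{equation}
Wu \cite[Theorem 3.9]{wu} proved local wellposedness in the class $\mathcal E<\infty$, which contains cusps and crests of angle less than $\pi/2$. Agrawal showed that these crests are rigid \cite{ag1}, and used an energy of lower order in his work on surface tension \cite{ag2}. He also obtained a version of Wu's theorem that is uniform in the strength of gravity and has a sharper blow-up criterion \cite{ag3}. C\'ordoba, Enciso \& Grubic \cite{ceg} constructed crests of varying angle in other weighted spaces. In all of these works the energy controls $\|\nabla\mathbf v\|_{L^\infty}$. Moreover, the uniqueness of singular solutions in \cite{wu,ag3} holds only among limits of smooth solutions with bounded energy.

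Two questions arise. Is the second line of \eqref{wuE} needed? Can there be singular solutions that are not limits of smooth ones?

In this paper we answer both questions in the negative. Let
\begin{equation}\label{Es}
\Es=\|U_\al\|_{L^2}^2+\|W_\al\|_{L^2}^2+\|WU_\al\|_{\Hh}^2 .
\end{equation}
We show that data with $\Es<\infty$, decaying as in \cite{wu}, give rise to a solution for a time that depends only on $\Es$. This solution is the only distributional solution with bounded norm, and it is stable. The energy $\Es$ is one derivative below $\mathcal E$, and it bounds neither $\nabla\mathbf v$ nor the curvature in $L^\infty$.

When $|W|$ is bounded below, our class is the space $H^{3/2}\times H^1$ of \cite{hit}, and \cite{ait} goes lower. Our contribution concerns the degenerate case. We do not enlarge the range of crest angles, and we keep gravity fixed.

The difficulty is that the energy estimate contains the unbounded coefficient $\nabla\mathbf v$. In the nondegenerate case such terms can be removed by weighting the unknowns with a power of the conformal factor, which is one of the normal form corrections in \cite{hit}. At a crest this weight vanishes and the energy loses its coercivity. We show that $W$ changes only by a bounded \emph{factor} along particle paths, even near its zeros. We may therefore divide the weight by a transported regularization of its initial value, and the quotient is bounded above and below. For uniqueness we compare two solutions in Lagrangian coordinates, as Wu does. We work with a weaker norm than hers, and absorb the unboundedness of $\nabla\mathbf v$ by the argument of Yudovich \cite{yu}.

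\subsection{Outline of the paper}
In \S\ref{prelim} we recall the equations, and in \S\ref{results} we state the results. The a priori estimate and the blow-up criterion are proved in \S\ref{apriori}, the stability inequality in \S\ref{stab}, and the main result, Theorem~\ref{main}, in \S\ref{exist}. Appendix~\ref{app} collects the basic inequalities. Numbered references to \cite{wu} follow its arXiv version.

\subsection{Notation and convention}
We write $\|\cdot\|_p$ for the norm of $L^p(\R)$, $\Pm$ for the lower half plane, and $\M$ for the uncentered maximal operator. Let
$$\HH f(\al)=\frac1{\pi i}\pv\!\int\frac{f(\be)}{\al-\be}\,d\be,\qquad \PH=\tfrac12(I+\HH),\qquad\PA=\tfrac12(I-\HH).$$
A function $f\in L^2$ is called holomorphic if $\HH f=f$, and it is then identified with its extension to $\Pm$. Inside integrals $\Delta f=f(\al)-f(\be)$, and
$$\B(f,g)(\al)=\int\frac{\Delta f\,\Delta g}{(\al-\be)^2}\,d\be,\qquad \D f=\B(f,\bar f)^{1/2},\qquad \|f\|_{\Hh}^2=\frac1{2\pi}\|\D f\|_2^2 .$$
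Composition refers to the space variable, and a subscript $0$ denotes the value at $t=0$. We write $f\lec g$ if $f\le cg$ with $c$ universal.

\section{Preliminaries}\label{prelim}

\subsection{The free surface equation in the Riemann mapping variable}
Let $\Psi(\cdot,t):\Pm\to\Omega(t)$ be conformal, with $\Psi_z\to1$ at infinity. Put $U=\bar{\mathbf v}\circ\Psi$, $W=1/\Psi_z$, $\mathfrak P=P\circ\Psi$ and $V=\bar U$. By \cite[\S2.5]{wu}, the momentum equation and the condition on the pressure become
\begin{equation}\label{half}
\Psi_zU_t-\Psi_tU_z+\bar UU_z-i\Psi_z=-2\partial_z\mathfrak P\ \text{ in }\Pm,\qquad\mathfrak P=0\ \text{ on }\R .
\end{equation}
The boundary values of $U$ and $W$ satisfy the closed system \cite[\S\S2.2, 2.7]{wu}
\begin{equation}\label{S}
\begin{cases}
D_tU=i-iAW,\qquad D_tW=W(b_\al-WV_\al),\\
D_t=\partial_t+b\partial_\al,\qquad b=\Re(I-\HH)(WV),\qquad A=1+\frac1{2\pi}(\D U)^2 ,
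\end{cases}
\end{equation}
with $U$ and $W-1$ holomorphic. The Taylor coefficient is $A|W|$.

\begin{definition}\label{def}
The class $\X$ consists of the pairs $(U,W)$ such that $U,W-1\in H^1$ are holomorphic, $W$ has no zero in the open half plane $\Pm$, and $WU_\al\in\Hh$. We set
$$\|(U,W)\|_\X=\|U\|_2+\|W-1\|_2+\Es^{1/2}.$$
A \emph{solution} on $[0,T]$ is a map $t\mapsto(U,W)\in\X$, bounded in this norm, such that $U,W-1\in C([0,T],L^2)$ and \eqref{S} holds in the sense of distributions. A pair in $\X$ is \emph{smooth} if $U,W-1\in\bigcap_sH^s$ and $\inf_\R|W|>0$. A solution is smooth if it consists of smooth pairs and is continuous in every $H^s$.
\end{definition}

For any solution, \eqref{S} and \eqref{A1} give $U_t,W_t\in L^\infty([0,T],L^2)$. For any $(U,W)\in\X$ and $\ep>0$, the shifted pair $(U,W)(\cdot-i\ep)$ is smooth. Its norm and energy do not exceed those of $(U,W)$, because $U$, $W$ and $WU_\al$ are each convolved with the Poisson kernel. The shifted pairs converge to $(U,W)$ in $H^1$ as $\ep\to0$.

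\subsection{Some basic evolution equations}
We use the following notation throughout:
$$F=WU_\al,\quad G=WV_\al,\quad n=iA\bar W,\quad J=\bar n_\al,\quad\Ac=A|W|^2,\quad q(\al,\be)=\frac{\Delta V}{\al-\be}.$$
Thus $F$ is holomorphic, $|G|=|F|$, and $n-i$ is the acceleration. Differentiating the formula for $b$ as in \cite[\S2.3]{wu} and integrating by parts, we have
\begin{equation}\label{r}
b_\al=2\Re G+r,\qquad r=\tfrac1\pi\Im\B(V,W),\qquad D_tW=W(\bar G+r).
\end{equation}
Define the real function $\rho$ by
\begin{equation}\label{rho}
A\rho=\frac2\pi\Re\B(V,\bar n)-\frac1\pi\Re\,\mathcal C,\qquad\mathcal C(\al)=\int q^2F(\be)\,d\be .
\end{equation}
This is Wu's formula for the quantity $\frac{\mathfrak a_t}{\mathfrak a}\circ h^{-1}$ in \cite[\S\S2.3, 5.2.2]{wu}, after an integration by parts. It says that smooth solutions satisfy
\begin{equation}\label{DtA}
D_tA=A(\rho-r),\qquad\text{and hence}\qquad D_t\bar n=\bar n(\bar G+\rho).
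\end{equation}
Since $[D_t,W\partial_\al]=-GW\partial_\al$, they also satisfy
\begin{equation}\label{DtF}
D_tF=WJ-GF,\qquad D_tG=W\bar J-G^2 .
\end{equation}

\subsection{Local wellposedness in Sobolev spaces}

\begin{theorem}[{\cite[Theorem 2.3]{wu}, \cite[Theorem 1]{hit}}]\label{known}
Every smooth pair is the initial value of a smooth solution of \eqref{S} on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $\|U\|_{H^{3/2}}+\|W-1\|_{H^1}+\|1/W\|_\infty$ is unbounded on $[0,T^*)$.
\end{theorem}

The unknowns in \cite{hit} are $R=U$ and $\mathbf W=1/W-1$. By Sobolev embedding, the two control norms in the continuation statement there are bounded in terms of the three norms above.

\section{Well-posedness in the class $\Es<\infty$}\label{results}

\subsection{An a priori estimate}

\begin{theorem}\label{thA}
There are $T>0$ and $C$, depending only on an upper bound for $\Es(0)$, such that every smooth solution on $[0,T']$ satisfies $\Es(t)\le C$ for $0\le t\le\min\{T,T'\}$.
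\end{theorem}

\subsection{A blow-up criterion and a stability inequality}

\begin{theorem}\label{thB}
If a smooth solution has finite maximal time $T^*$, then $\sup_{[0,T^*)}\Es=\infty$.
\end{theorem}

Let $h$ be the flow of $b$, defined by $h_t=b(h,t)$ and $h(x,0)=x$. Lemma~\ref{flow} shows that it exists for every solution.

\begin{theorem}\label{thC}
Let $(U,W)$ and $(\tilde U,\tilde W)$ be solutions on $[0,T]$ with norms in $\X$ at most $M$, and let
$$d_0=\|U_0-\tilde U_0\|_{H^1}+\|W_0-\tilde W_0\|_{L^2\cap L^\infty}.$$
There is a constant $C$, depending only on $M$, $T$ and $\tilde U$, such that
\begin{equation}\label{stabineq}
\sup_{[0,T]}\big(\|U-\tilde U\|_2+\|W-\tilde W\|_2+\|h-\tilde h\|_{H^1}\big)\le Cd_0^{1/3}.
\end{equation}
\end{theorem}

Neither solution is assumed to be smooth or to be a limit of smooth solutions. By interpolation, \eqref{stabineq} gives H\"older dependence in $H^s$ for every $s<1$. We do not claim continuous dependence in the norm of $\X$.

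\subsection{The wellposedness of the water wave equation}

\begin{theorem}\label{main}
Let $(U_0,W_0)\in\X$.

1. There is $T>0$, depending only on $\Es(0)$, such that \eqref{S} has exactly one solution on $[0,T]$ with this initial value. It satisfies $\sup_{[0,T]}\Es\le C(\Es(0))$, and it can be continued as long as $\Es$ remains bounded. The real zeros of $W$ are transported by $h$.

2. Suppose that $W_0=1/\partial_z\Psi_0$, where $\Psi_0$ maps $\Pm$ conformally onto a domain bounded by a Jordan curve through infinity. Then there are $\Psi$ and $\mathfrak P$ satisfying \eqref{half}, with $\Psi(\cdot,t)$ holomorphic, $\Psi_z=1/W$ and $\Psi(\cdot,0)=\Psi_0$. The functions $U,\Psi,\mathfrak P$ are continuous on $\overline{\Pm}\times[0,T]$ and $C^1$ on $\Pm\times[0,T]$. As long as $\Psi(\R,t)$ is a Jordan curve, $(\bar{\mathbf v},P)=(U,\mathfrak P)\circ\Psi^{-1}$ solves \eqref{euler}.

3. Suppose also that $1/W_0\in L^1_{loc}$, and that every chord of $\Sigma(0)$ is at least $\delta$ times as long as its arc, where $0<\delta<1$. Then $\Sigma(t)$ is chord-arc for $t\le\min\{T,c\delta^2\}$, where $c>0$ depends only on $\Es(0)$.
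\end{theorem}

\begin{remark}
1. Since $\Es\le\mathcal E$, the data of \cite[Theorem 3.9]{wu} belong to $\X$. The solutions constructed there are solutions in the sense of Definition~\ref{def}, by the limiting argument in \S\ref{limit}. They are therefore unique without any approximability assumption.

2. Functions in $H^1$ are multipliers on $H^{1/2}$. So $\X$ contains every holomorphic pair $(U,W-1)\in H^{3/2}\times H^1$ with $W\ne0$ in $\Pm$, however $W$ vanishes on $\R$. For example, let $0<\theta<\pi/2$ and
$$W_0=\Big(\frac{\al}{\al-i}\Big)^{1-\theta/\pi}(1+f),$$
where $f$ is holomorphic and small in $H^1$. The interface is a Lipschitz graph with a crest of angle $\theta$. Any holomorphic $U_0\in H^{3/2}$ is admissible. If $\partial_\al U_0$ is unbounded near some $\al\neq0$, then $\nabla\mathbf v$ is unbounded, and the datum lies outside the classes of \cite{wu,ag3,ceg}.

3. The linearization of \eqref{S} at rest is $U_t=-i(W-1)$, $W_t=U_\al$. It exchanges the $\dot H^1$ norm of $W$ with the $\dot H^{3/2}$ norm of $U$. So already at the linear level, the third term of \eqref{Es} is needed in order to propagate the second.
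\end{remark}

\section{The proof of Theorems \ref{thA} and \ref{thB}}\label{apriori}

\subsection{The flow of $b$}
The first lemma applies to every solution, smooth or not.

\begin{lemma}\label{flow}
Let $(U,W)$ be a solution with $\Es\le M^2$. Then $h(\cdot,t)$ is well defined and bi-Lipschitz. There is a universal $c>0$ such that $w=W\circ h$ satisfies
\begin{equation}\label{ratio}
|w(x,t)-w(x,s)|\lec M|t-s|^{1/2}|w(x,s)|\qquad\text{if }M^2|t-s|\le c .
\end{equation}
At every point where $W_0\ne0$,
\begin{equation}\label{hx}
h_x=\Big|\frac w{W_0}\Big|^2\exp\Big(-\int_0^tr\circ h\,ds\Big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{A1} we have $\|r\|_\infty\lec M^2$, and by approximation $r$ is continuous in $\al$. By \eqref{r} and \eqref{A7}, $b$ has the modulus of continuity $C\ell|\log\ell|^{1/2}$ for small $\ell$. Osgood's theorem shows that $h(\cdot,t)$ is a well defined increasing homeomorphism.

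Fix $x$ and $\ell>0$. Let $\vartheta_\ell=\ell^{-1}\vartheta(\cdot/\ell)$, where $\vartheta\in C_0^\infty(-1,1)$ is nonnegative with integral $1$, and put
$$w_\ell(t)=\int W(\be,t)\,\vartheta_\ell(\be-h(x,t))\,d\be,\qquad\omega(t)=|w(x,t)|+M\ell^{1/2}.$$
Then $|w_\ell-w|\le M\ell^{1/2}$. On the support of the integrand we have $|W|\le\omega$, and by \eqref{r},
$$|b(h)-b(\be)|\lec M\omega\ell^{1/2}+M^2\ell\lec M\omega\ell^{1/2}.$$
Using \eqref{r} again, together with $M\le\omega\ell^{-1/2}$, we get
$$|w_\ell'|=\Big|\int\big(|W|^2U_\be+rW+(b(h)-b(\be))W_\be\big)\vartheta_\ell(\be-h)\,d\be\Big|\lec M\omega^2\ell^{-1/2}.$$
Suppose that $w(x,s)\ne0$. Let $\theta=M|t-s|^{1/2}\le1$, and choose $\ell$ so that $M\ell^{1/2}=\theta|w(x,s)|$. As long as $|w|\le2|w(x,s)|$ we have $\omega\le3|w(x,s)|$. The last two bounds on $w_\ell$ then give $|w(x,t')-w(x,s)|\lec\theta|w(x,s)|$ for $t'$ between $s$ and $t$. For small $\theta$ a continuity argument proves \eqref{ratio}. Since $s$ and $t$ may be interchanged, $w(x,\cdot)$ vanishes either identically or nowhere. So \eqref{ratio} holds for all $x$.

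Now let $[x,y]$ contain no zero of $W_0$. On the region swept out by this interval, \eqref{r} gives $\partial_t|W|^{-2}+\partial_\al(b|W|^{-2})=-r|W|^{-2}$. Hence
\begin{equation}\label{mass}
\frac d{dt}\int_{h(x,t)}^{h(y,t)}\frac{d\al}{|W|^2}=-\int_{h(x,t)}^{h(y,t)}\frac{r\,d\al}{|W|^2}.
\end{equation}
Integrating the logarithmic derivative and letting the interval shrink to a point, we obtain \eqref{hx}. The zero set of $W_0$ is mapped by $h$ onto that of $W(t)$. Both sets are null, being boundary zero sets of nontrivial bounded holomorphic functions. So $h(\cdot,t)$ is absolutely continuous, and it is bi-Lipschitz by \eqref{ratio} and \eqref{hx}.
\end{proof}

\subsection{Some weighted inequalities}\label{weighted}
In \S\S\ref{weighted}--\ref{Arho}, $(U,W)$ is a smooth pair. We call $\sigma$ an \emph{$L$-weight}, where $L\ge1$, if
$$\tfrac14|W|\le\sigma\le4|W|\qquad\text{and}\qquad|\partial_\al\sigma^2|\le L .$$
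One exists with $L=1+\Es$. Indeed, $|W(\al)|^2\le2|W(\be)|^2+2\|W_\al\|_2^2|\al-\be|$, so
\begin{equation}\label{sigma}
\sigma(\al)^2=\inf_\be\big(|W(\be)|^2+L|\al-\be|\big)\quad\text{satisfies}\quad\tfrac12|W|^2\le\sigma^2\le|W|^2 .
\end{equation}
Let $d\nu=|W|^{-2}d\al$, and let $\|\cdot\|_{p,\nu}$ be the norm of $L^p(\nu)$. Note that $\|Wf\|_{2,\nu}=\|f\|_2$. Let $\|\cdot\|_*$ be the norm of the sum space $L^{3/2}(\nu)+L^\infty$. Splitting $g$ at the height $\|g\|_{2,\nu}$ shows that $\|g\|_*\le2\|g\|_{2,\nu}$. Finally, put
$$K=\|F\|_{2,\nu}+\|F\|_{6,\nu}.$$

\begin{lemma}\label{wl}
Suppose that an $L$-weight exists. Let $2\le p<\infty$, and let $\phi$ be bounded and Lipschitz. Then, with $C$ depending only on $L$ and $p$,
\begin{align}
\|F\|_{p,\nu}&\le C\big(\|U_\al\|_2+\|F\|_{\Hh}\big),\label{wa}\\
\|W\HH f\|_{p,\nu}+\|W\M f\|_{p,\nu}&\le C\big(\|Wf\|_{p,\nu}+\|f\|_2\big),\label{wb}\\
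\|F\,\D\phi\|_2^2&\le CK^2\|\phi\|_\infty\big(\|\phi\|_\infty+\|W^2\phi_\al\|_*\big).\label{wc}
\end{align}
\end{lemma}

\begin{proof}
Divide $\R$ into intervals $I$ with $\int_I\sigma^{-2}=1/L$. On each of them $\sigma^2$ varies at most by a factor $e$, so $|W|^2$ is comparable to $L|I|$. The embedding $H^{1/2}(I)\subset L^p(I)$, in its scale invariant form, gives
$$\int_I|F|^pd\nu\le C\Big(\int_I|U_\al|^2d\al+\iint_{I\times I}\frac{|\Delta F|^2}{(\al-\be)^2}\,d\al\,d\be\Big)^{p/2}.$$
Summing over $I$ proves \eqref{wa}.

For \eqref{wb} we may assume $p>2$. Let $\gamma=\frac12-\frac1p$, so that $\|Wf\|_{p,\nu}$ is comparable to $\|\sigma^{2\gamma}f\|_p$. We have $|\Delta\sigma^{2\gamma}|\le(L|\al-\be|)^\gamma$. Hence, for $\mathcal T=\HH$ or $\M$,
$$|\sigma^{2\gamma}\mathcal Tf|\le|\mathcal T(\sigma^{2\gamma}f)|+L^\gamma\int|\al-\be|^{\gamma-1}|f(\be)|\,d\be .$$
The Hardy--Littlewood--Sobolev inequality now gives \eqref{wb}.

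For \eqref{wc}, let $\ell(\al)=\sigma(\al)^2/(2L)$. Then $|W|$ is comparable to $|W(\al)|$ within distance $\ell(\al)$ of $\al$. Let $\mu(\al)$ be the supremum of the averages of $|\phi_\al|$ over intervals with endpoint $\al$ and length at most $\ell(\al)$. For $|\al-\be|\le\ell(\al)$ we have $|\Delta\phi|\le\min\{2\|\phi\|_\infty,\mu(\al)|\al-\be|\}$. Therefore
$$(\D\phi)^2\lec\|\phi\|_\infty\big(\mu+\|\phi\|_\infty/\ell\big).$$
If $W^2\phi_\al=g_1+g_2$, then
$$|W|^2\mu\lec|W|^{4/3}\M(|W|^{-4/3}g_1)+\|g_2\|_\infty .$$
By the maximal theorem in $L^{3/2}(\R)$, the first term on the right has norm at most $C\|g_1\|_{3/2,\nu}$ in $L^{3/2}(\nu)$. It remains to apply H\"older's inequality to $\int|F|^2|W|^2(\D\phi)^2d\nu$.
\end{proof}

The identity $\Delta(\phi F)=\phi(\be)\Delta F+F(\al)\Delta\phi$ gives
\begin{equation}\label{prod}
\begin{aligned}
\|\phi F\|_{\Hh}&\le\|\phi\|_\infty\|F\|_{\Hh}+\|F\D\phi\|_2,\\
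\inf|\phi|\,\|F\|_{\Hh}&\le\|\phi F\|_{\Hh}+\|F\D\phi\|_2 .
\end{aligned}
\end{equation}

\subsection{Controlling $A_\al$ and $\rho_\al$}\label{Arho}
Put
$$N=\M U_\al,\qquad\kappa=|W|\,\D U_\al .$$
Since $W(\al)\Delta U_\al=\Delta F-U_\al(\be)\Delta W$, inequality \eqref{A1} gives
\begin{equation}\label{kappa}
\|\kappa\|_2\lec\|F\|_{\Hh}+\|W_\al\|_2\|U_\al\|_2 .
\end{equation}
The kernel $q$ is symmetric, and
$$\partial_\al q=\frac{V_\al(\al)-q}{\al-\be}=\int_0^1\frac{V_\al(\al)-V_\al(\al-s(\al-\be))}{\al-\be}\,ds .$$
By Minkowski's inequality and scaling we obtain the last of the following bounds; the others are immediate:
\begin{equation}\label{q}
\begin{gathered}
|q|\le\min\{N(\al),N(\be)\},\qquad|\partial_\al q|\le\frac{2N(\al)}{|\al-\be|},\\
|W(\al)|\,\|\partial_\al q(\al,\cdot)\|_2\le\kappa(\al).
\end{gathered}
\end{equation}
Next, $\pv\!\int\Delta V(\al-\be)^{-2}d\be=\pi i\HH V_\al=-\pi iV_\al$. Substituting $q=V_\al(\al)-(\al-\be)\partial_\al q$ or $q=V_\al(\be)+(\al-\be)\partial_\be q$ in $\B(V,g)$, we get
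\begin{align}
\B(V,g)&=-2\pi i\,V_\al\PH g+\int\partial_\al q\;g(\be)\,d\be\label{B1}\\
&=-2\pi i\,\PH(V_\al g)-\int\partial_\be q\;g(\be)\,d\be .\label{B2}
\end{align}
These identities and \eqref{kappa}--\eqref{q} hold almost everywhere for all pairs in $\X$.

Below, $C(\Es)$ denotes a constant depending only on an upper bound for $\Es$. By \eqref{wa} and \eqref{wb}, $\|F\|_{p,\nu}+\|WN\|_{p,\nu}\le C(\Es)$ for each $p\in[2,\infty)$. By \eqref{A1}, $1\le A\le1+c\|U_\al\|_2^2$.

\begin{lemma}\label{lA}
If an $L$-weight exists, then
\begin{equation}\label{WA}
\|WA_\al\|_2\le C(L)\big(K^{3/2}\|\kappa\|_2^{1/2}+K^2\big).
\end{equation}
Moreover, $\|WA_\al\|_2+\|W^2A_\al\|_{3,\nu}+\|J\|_2+\|F\,\PA J\|_2\le C(\Es)$.
\end{lemma}

\begin{proof}
We have $|A_\al|\le\frac1\pi\int|q||\partial_\al q|\,d\be$. By \eqref{q} and \eqref{A1}, the part $|\al-\be|>|W(\al)|^2$ is at most $cN\|U_\al\|_2/|W|$. On the remaining part,
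$$|q||\partial_\al q|\lec N(\al)^{3/2}|\partial_\al q|^{1/2}|\al-\be|^{-1/2}.$$
H\"older's inequality with exponents $4$ and $4/3$ bounds its integral by $cN^{3/2}\kappa^{1/2}$. Thus
$$|W^2A_\al|\lec|WN|^{3/2}|W\kappa|^{1/2}+\|U_\al\|_2|WN| .$$
Using $\|WN\|_{6,\nu}\le C(L)K$ we get \eqref{WA}. Using $\|WN\|_{18,\nu}$ instead, we get the bound in $L^3(\nu)$. The bound for $J=-i(AW_\al+WA_\al)$ follows from \eqref{WA}.

We estimate the two terms of $\PA J$ separately. By \eqref{wb},
$$\|F\,\PA(WA_\al)\|_2\le\|F\|_{6,\nu}\|W\PA(WA_\al)\|_{3,\nu}\le C(\Es).$$
Since $W_\al$ is holomorphic, $2\PA(AW_\al)=[A,\HH]W_\al$. Also $|W|\D A\le\D(AW)+\|A\|_\infty\D W$, which is bounded by \eqref{A1} and the bound for $J$. So \eqref{A3} gives $\|W\PA(AW_\al)\|_\infty\le C(\Es)$. Multiplying by $U_\al\in L^2$ completes the proof.
\end{proof}

\begin{lemma}\label{lrho}
We have $\|\rho\|_\infty\le C(\Es)$, and
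\begin{equation}\label{rhoa}
\bar n\rho_\al=2F\bar J-2GJ+R,\qquad\|R\|_2\le C(\Es).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{A1} and \eqref{q}, $|\B(V,\bar n)|\lec\|U_\al\|_2\|J\|_2$ and $|\mathcal C|\le\int N^2|F|\le\|WN\|_{3,\nu}^3$. This bounds $\rho$.

By translation invariance, $\partial_\al\B(V,\bar n)=\B(V_\al,\bar n)+\B(V,J)$. The Cauchy--Schwarz inequality, \eqref{q} and \eqref{B1} give
$$|W\B(V_\al,\bar n)|+\big|W\big(\B(V,J)+2\pi iV_\al\PH J\big)\big|\lec\kappa\|J\|_2 .$$
Similarly,
$$|W\partial_\al\mathcal C|=2\Big|W\!\int q\,\partial_\al q\,F(\be)\,d\be\Big|\le2\kappa\|NF\|_2\le2\kappa\|WN\|_{4,\nu}^2 .$$
By \eqref{rho}, $W(A\rho)_\al$ therefore equals $4W\Im(V_\al\PH J)$ up to an error bounded in $L^2$. By Lemma~\ref{lA} we may replace $\PH J$ by $J$. Finally,
$$\bar n\rho_\al=-iW(A\rho)_\al+i\rho WA_\al,\qquad -4iW\Im(V_\al J)=2F\bar J-2GJ .\qedhere$$
\end{proof}

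\subsection{The modified energy}
Let $(U,W)$ be a smooth solution with $\Es\le M^2$ on $[0,T]$. We write $C_0,c_0$ for positive constants depending only on an upper bound for $\Es(0)$, and $C_M$ for constants that may also depend on $M$. We will show that $\Es\le C_0$ on $[0,T]$, provided $T$ is sufficiently small in terms of $M$.

By Lemma~\ref{flow} we may assume that $|w/W_0|$ and $h_x$ lie in $[\frac12,2]$. Define $\sigma_0$ by \eqref{sigma}, and put $\sigma=\sigma_0\circ h^{-1}$. Then $D_t\sigma=0$, and $\sigma$ is an $L$-weight with $L=2(1+\Es(0))$, \emph{independently of $M$}.

As in \eqref{mass}, $\frac d{dt}\int f\,d\nu=\int(D_tf-rf)\,d\nu$. By \eqref{DtF}, for $p=2$ and $p=6$,
$$\frac d{dt}\|F\|_{p,\nu}^p\lec\|F\|_{2p-2,\nu}^{p-1}\big(\|J\|_2+\|F\|_{4,\nu}^2\big)+\|r\|_\infty\|F\|_{p,\nu}^p\le C_M .$$
Since $\|F\|_{2,\nu}=\|U_\al\|_2$, for small $T$ we have
\begin{equation}\label{low}
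K+\|U_\al\|_2+\|A\|_\infty\le C_0 .
\end{equation}

Now define
$$m=\frac{n^2}{\sigma^2},\qquad\Theta=mF,\qquad S=WJ+GF=W(J+V_\al F),\qquad\Pi=mS,$$
and
\begin{equation}\label{E}
E=\int\frac{|\Pi|^2}{\Ac}\,d\al+i\int\Theta_\al\bar\Theta\,d\al .
\end{equation}
This is modelled on the basic energy of \cite[Lemma 4.1]{wu}. The multiplier satisfies
\begin{equation}\label{m}
\tfrac1{16}\le|m|\le C_0,\qquad|W^2m_\al|\le C_0(1+|WJ|),\qquad D_tm=2(G+\rho)m .
\end{equation}

\subsubsection{Controlling $\frac d{dt}E$}
By \eqref{DtF} and \eqref{m}, $D_t\Theta=\Pi+2\rho\Theta$. Since $\bar n\bar G=-nF$ and $nW=i\Ac$, equations \eqref{DtA} and \eqref{DtF} give
\begin{align*}
D_t(WJ)&=-i\Ac F_\al-WF\bar J+W\bar n\rho_\al+\rho WJ-GWJ,\\
D_t(GF)&=WF\bar J+GWJ-2G^2F .
\end{align*}
Hence $D_tS=-i\Ac F_\al+W\bar n\rho_\al+\rho WJ-2G^2F$. We also have
$$i\Ac m_\al=m\big(2W\bar J-i\Ac\sigma^{-2}\partial_\al\sigma^2\big).$$
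Combining these identities, we find
$$D_t\Pi+i\Ac\Theta_\al=2\rho\Pi+mW\big(2GJ+2F\bar J+\bar n\rho_\al+\rho J-i\Ac U_\al\sigma^{-2}\partial_\al\sigma^2\big).$$
The term $2GJ$ comes from $D_tm$, and it cancels the corresponding term of \eqref{rhoa}. This is the purpose of the multiplier. Since $\Ac\le16A\sigma^2$, we conclude that
\begin{equation}\label{Pi}
D_t\Pi+i\Ac\Theta_\al=2\rho\Pi+mW(4F\bar J+R_1),\qquad\|R_1\|_2\le C_M .
\end{equation}

We differentiate \eqref{E} in the variable $x$. The second integral is invariant under this change of variables, and $D_t\log\Ac-b_\al=\rho$ by \eqref{r} and \eqref{DtA}. With $\phi=|m|^2/A$ we get
\begin{equation}\label{dE}
\frac{dE}{dt}=3\int\rho\frac{|\Pi|^2}{\Ac}+4\Re\,i\!\int\Theta_\al\,\overline{\rho\Theta}+2\Re\int\phi\,(4F\bar J+R_1)\,\overline{(J+V_\al F)} .
\end{equation}
By \eqref{rhoa},
$$\|W^2\rho_\al\|_*\le4\|F\|_{6,\nu}\|J\|_2+2\|R\|_2\le C_M .$$
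By \eqref{m} and Lemma~\ref{lA}, $W^2m_\al$ and $W^2A_\al$ obey the same bound. So \eqref{wc} and \eqref{prod} apply to the multipliers $m$, $\rho m$ and $\phi$, and give
$$\|\Theta\|_{\Hh}+\|\rho\Theta\|_{\Hh}+\|\phi F\|_{\Hh}\le C_M .$$
We also have $\|V_\al F\|_2=\|F\|_{4,\nu}^2$ and $\|V_\al F^2\|_2=\|F\|_{6,\nu}^3$. It follows that every term of \eqref{dE} is bounded by $C_M$, except possibly $\int\phi F\bar J^2$.

Let $J_H=\PH J$. By Lemma~\ref{lA}, replacing $J$ by $J_H$ in this integral changes it by at most $C_M$. Since $\HH J_H=J_H$ and $\HH\bar J_H=-\bar J_H$, inequality \eqref{A3} gives
$$\Big|\int\phi F\bar J_H^2\Big|=\frac12\Big|\int\big([\phi F,\HH]\bar J_H\big)\bar J_H\Big|\lec\|\phi F\|_{\Hh}\|J\|_2^2\le C_M .$$
Therefore $|dE/dt|\le C_M$. The same estimates at $t=0$ give $E(0)\le C_0$. So $E\le C_0$ on $[0,T]$ if $T$ is small.

\subsubsection{$E$ controls $\Es$}
Here the constants must not depend on $M$. By \eqref{wc}, \eqref{low} and \eqref{m},
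$$\|F\D m\|_2^2\le C_0(1+\|J\|_2).$$
By \eqref{A5}, \eqref{A6} and \eqref{prod},
$$i\int\Theta_\al\bar\Theta=\|\Theta\|_{\Hh}^2-2\|\PA\Theta\|_{\Hh}^2\ge c_0\|F\|_{\Hh}^2-C_0(1+\|J\|_2).$$
The first integral in \eqref{E} is $\int\phi|J+V_\al F|^2$, which is at least $c_0\|J\|_2^2-C_0$ because $\|V_\al F\|_2\le K^2$. Hence $E\le C_0$ implies $\|J\|_2+\|F\|_{\Hh}\le C_0$. Finally, $AW_\al=iJ-WA_\al$. So \eqref{WA}, \eqref{kappa} and \eqref{low} give
$$\|W_\al\|_2\le C_0\big(1+\|W_\al\|_2^{1/2}\big).$$
This proves that $\Es\le C_0$ on $[0,T]$. Choose $M^2$ larger than both $\Es(0)$ and this last constant. Theorem~\ref{thA} follows from the continuity of $\Es(t)$.

\subsection{The proof of Theorem \ref{thB}}\label{L2}
Suppose that $\Es\le M^2$ on a finite time interval. By Lemma~\ref{flow}, $|w/W_0|$ and $h_x$ are bounded above and below there. In particular, $\|W\|_\infty\le C\|W_0\|_\infty$. We have
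$$D_tU=i(1-W)-i(A-1)W,\qquad D_tW=|W|^2U_\al+rW,$$
and $\|A-1\|_2+\|r\|_2\lec M(\|U\|_2+M)$ by \eqref{A2}. Gronwall's inequality in the variable $x$ now bounds $\|U\|_2+\|W-1\|_2$ in terms of $M$, the length of the interval, and $\|(U_0,W_0)\|_\X$.

For a smooth solution $1/W$ is bounded as well. Hence $U_\al=F/W$ is bounded in $H^{1/2}$, and Theorem~\ref{thB} follows from Theorem~\ref{known}.

\section{The proof of Theorem \ref{thC}}\label{stab}

In this section constants depend on $M$ and $T$. The dependence on $\tilde U$ enters only in \S\ref{close}.

\subsection{Some basic preparations}
We first show that an arbitrary solution obeys \eqref{DtA}.

\begin{lemma}\label{rough}
Every solution with norm at most $M$ satisfies $\|J\|_2+\|\rho\|_{L^2\cap L^\infty}\le C$. It satisfies \eqref{DtA} almost everywhere, and $U\in C([0,T],H^1)$.
\end{lemma}

\begin{proof}
By \eqref{A1}, \eqref{A2} and \eqref{A4}, the functions $A-1$ and $r$ in $L^2\cap L^\infty$, $b$ in $H^1$, and $\rho$ in $L^2$ are locally bounded and continuous functions of $(U,W-1)\in H^1\times H^1$. Apply Lemmas~\ref{lA} and \ref{lrho} to $(U,W)(\cdot-i\ep,t)$ and let $\ep\to0$. This gives the bounds.

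The map $(x,t)\mapsto(h(x,t),t)$ is bi-Lipschitz, so the chain rule applies. Hence $u=U\circ h$ satisfies $u_t=i+\bar n\circ h\in L^\infty([0,T],H^1)$. It follows that $\|U_\al\|_2^2=\int|u_x|^2/h_x$ is continuous in $t$. Since $U$ is weakly continuous in $H^1$, it is strongly continuous.

We now differentiate $A\circ h=1+\frac1{2\pi}\int|\Delta u|^2(\Delta h)^{-2}h_y\,dy$ in $t$. The differentiated integrand is integrable in $(y,t)$ for almost every $x$, by \eqref{A2}. We obtain
$$D_tA=\frac1\pi\Re\B(V,\bar n)+\frac1{2\pi}\int|q|^2\Big(b_\al(\be)-\frac{2\Delta b}{\al-\be}\Big)d\be .$$
Both this right hand side and $A(\rho-r)$ are continuous $L^2$-valued functions of $(U,W-1)\in H^1\times H^1$. They agree on smooth pairs, by Theorem~\ref{known} and \eqref{DtA}. So they agree on $\X$.
\end{proof}

From now on each quantity is composed with the flow of its own solution, and it keeps its name, except that we write $u,w$ for $U,W$. Thus $\Delta f=f(x)-f(y)$ and $D_t=\partial_t$. Define almost everywhere
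$$\zeta=\frac{\bar n}{\bar n_0},\qquad k=\frac{|\zeta|^2}{Ah_x}.$$
By Lemma~\ref{flow}, $|\zeta|$, $k$, $A$ and $h_x$ are bounded above and below. By \eqref{r} and \eqref{DtA},
\begin{equation}\label{lag}
u_t=i+\bar n_0\zeta,\qquad\zeta_t=-ikn_0u_x+\rho\zeta,\qquad k_t=\rho k,\qquad A_t=A(\rho-r).
\end{equation}
In particular, $\zeta-1$, $k-1$, $A-1$ and $h-x$ are Lipschitz in time with values in $L^2$. The degeneracy of the problem now lies in the time independent factor $n_0$.

For the two solutions write $\delta f=f-\tilde f$, and let
$$\Nc^2=\|\delta\zeta\|_2^2+\|\delta k\|_2^2+\|\delta A\|_2^2+\|\delta h\|_2^2+\|\delta u\|_2^2+\|\delta u\|_{\Hh}^2 .$$
Both $\Nc$ and $d_0$ are bounded by $C$, and $\|\delta A_0\|_{L^2\cap L^\infty}+\|\delta n_0\|_{L^2\cap L^\infty}\le Cd_0$. From $h_x=|\zeta|^2/(kA)$ we get
\begin{equation}\label{dh}
\|\delta h_x\|_2\le C\big(\|\delta\zeta\|_2+\|\delta k\|_2+\|\delta A\|_2\big).
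\end{equation}
Since $\bar n=\bar n_0\zeta$ and $w=W_0A_0\zeta/A$, each of $\delta\bar n$ and $\delta w$ has the form
\begin{equation}\label{split}
w\psi+\chi,\qquad\|\psi\|_\infty\le C,\quad\|\psi\|_2\le C(\Nc+d_0),\quad\|\chi\|_{L^2\cap L^\infty}\le Cd_0 .
\end{equation}

Let $\Phi=|w|N+|\tilde w|\tilde N$. In the Riemann mapping variable, $|W|N\le\M F+\|W_\al\|_2\|U_\al\|_2$. So by \eqref{A7}, for every $\lambda\ge\lambda_0(M,T)\ge1$,
\begin{equation}\label{Phi}
\Phi\le\lambda+\Phi_\lambda,\qquad\|\Phi_\lambda\|_2\le Ce^{-c\lambda^2}.
\end{equation}
Put $\Lambda=\lambda(\Nc+d_0)+e^{-c\lambda^2}$. We have $|wu_x|+|\tilde w\tilde u_x|\le C\Phi$. Since $|w|+|n_0|\le C(|\tilde w|+d_0)$, we also have
$$(|w|+|n_0|)|\tilde u_x|\le C\Phi+Cd_0|\tilde u_x| .$$
Consequently, for every $\psi$ with the bounds in \eqref{split},
\begin{equation}\label{yud}
\|\Phi\psi\|_2+\|w\tilde u_x\psi\|_2+\|n_0\tilde u_x\psi\|_2\le C\Lambda .
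\end{equation}

\subsection{Controlling $\delta r$ and $\delta\rho$}

\begin{lemma}\label{drho}
$\|\delta r\|_2+\|\delta\rho\|_2\le C\Lambda$.
\end{lemma}

\begin{proof}
Let $\B_h(f,g)=\int\Delta f\,\Delta g\,(\Delta h)^{-2}h_y\,dy$. By \eqref{r} and \eqref{rho}, it suffices to estimate $\delta\mathcal C$ and the difference of $\B_h(\bar u,g)$ for $g=w$ and $g=\bar n$. In both cases $\|g_x\|_2+\|\tilde g_x\|_2\le C$. The kernels satisfy
\begin{equation}\label{ker}
\big|\delta\big((\Delta h)^{-2}\big)\big|+\big|\delta\big((\Delta h)^{-2}h_y\big)\big|\le C\,\frac{\M(\delta h_x)(y)}{(x-y)^2}.
\end{equation}

The difference of $\B_h(\bar u,g)$ is
$$\B_h(\bar u,\delta g)+\B_h(\delta\bar u,\tilde g)+(\B_h-\B_{\tilde h})(\bar{\tilde u},\tilde g).$$
By \eqref{A2}, \eqref{ker} and \eqref{dh}, the last two terms have $L^2$ norm at most $C\Nc$. In the first term we insert \eqref{split} and return to the variable $\al=h(x,t)$. By \eqref{A4}, $\chi$ contributes at most $Cd_0$. By \eqref{q} and the symmetry of $q$, the kernel $W(\be)\partial_\be q$ has Hilbert--Schmidt norm at most $\|\kappa\|_2$. So \eqref{B2} gives
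$$\|\B(V,W\psi)\|_2\lec\|G\psi\|_2+\|\kappa\|_2\|\psi\|_2\le C\Lambda .$$

Next, $\mathcal C=\int(\Delta\bar u)^2(\Delta h)^{-2}(wu_y)(y)\,dy$. Hence $\delta\mathcal C=I_1+I_2+I_3+I_4$, where
\begin{align*}
I_1&=\int\frac{(\Delta\bar u)^2}{(\Delta h)^2}\,w\,\delta u_y\,dy,&I_2&=\int\frac{(\Delta\bar u)^2}{(\Delta h)^2}\,\delta w\,\tilde u_y\,dy,\\
I_3&=\int\frac{\Delta\delta\bar u\;\Delta(\bar u+\bar{\tilde u})}{(\Delta h)^2}\,\tilde w\tilde u_y\,dy,&I_4&=\int(\Delta\bar{\tilde u})^2\,\delta\big((\Delta h)^{-2}\big)\,\tilde w\tilde u_y\,dy .
\end{align*}
By \eqref{A2}, \eqref{split}, \eqref{ker} and \eqref{yud},
$$\|I_2\|_2+\|I_4\|_2\le C\|\delta w\,\tilde u_x\|_2+C\|\Phi\,\M(\delta h_x)\|_2\le C\Lambda .$$
For $I_3$ we use \eqref{Phi}, and apply one bound of \eqref{A2} to each of its two terms. Whenever $\|g_x\|_2\le C$, this gives
\begin{equation}\label{I3}
\Big\|\int\frac{|\Delta\delta u||\Delta g|}{(x-y)^2}\Phi(y)\,dy\Big\|_2\le C\lambda\|\delta u\|_{\Hh}+C\|\delta u_x\|_2\|\Phi_\lambda\|_2\le C\Lambda .
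\end{equation}
In $I_1$ we return to the variable $\al$, put $f=\delta u\circ h^{-1}$, and integrate by parts:
$$I_1\circ h^{-1}=\int q^2W(\be)f_\be\,d\be=\int\big(2qW(\be)\partial_\be q+q^2W_\be\big)\Delta f\,d\be .$$
Since $|W(\be)\partial_\be q|\le2(|W|N)(\be)/|\al-\be|$, the first term is covered by \eqref{I3}. Since $|q|^2\le\|U_\al\|_2^2/|\al-\be|$, the second is at most $C\D f(\al)$, whose $L^2$ norm is at most $C\Nc$.
\end{proof}

\subsection{The energy functional for the difference}\label{close}
Let
\begin{align*}
\mathcal F_1&=\int\frac{|\delta\zeta|^2}k\,dx+i\int\delta u_x\,\overline{\delta u}\,dx,\\
\mathcal F_2&=\|\delta k\|_2^2+\|\delta A\|_2^2+\|\delta h\|_2^2+\|\delta u\|_2^2 .
\end{align*}
Both are Lipschitz in time. When we differentiate $\mathcal F_1$ using \eqref{lag}, the terms containing $n_0\,\delta u_x\,\overline{\delta\zeta}$ cancel, and
$$\mathcal F_1'=-\int\rho\frac{|\delta\zeta|^2}k+2\Re\int\frac{\overline{\delta\zeta}}k\Big(\delta(\rho\zeta)-i(n_0\,\delta k+\tilde k\,\delta n_0)\tilde u_x\Big)+2\Re\,i\!\int\delta u_x\,\delta n_0\,\bar{\tilde\zeta}.$$
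By \eqref{yud} and Lemma~\ref{drho}, $\mathcal F_1'\le C(\Nc\Lambda+d_0)$.

Let $l=\tilde h\circ h^{-1}$, so that $\|l-\al\|_2\le C\|\delta h\|_2$ and $\|l_\al-1\|_2\le C\|\delta h_x\|_2$. By the formula for $b$ and \eqref{A8},
$$\|\delta h_t\|_2\le C\big(\|\delta(w\bar u)\|_2+\|\delta h_x\|_2\big)\le C(\Nc+d_0).$$
Together with \eqref{lag} and Lemma~\ref{drho}, this gives $\mathcal F_2'\le C\Nc\Lambda$.

It remains to bound $\mathcal F_1$ from below. The function $f=\delta u\circ h^{-1}$ equals $U-\tilde U\circ l$, and $U$ is holomorphic. So by \eqref{A5},
$$i\int\delta u_x\,\overline{\delta u}\,dx=\|f\|_{\Hh}^2-2\|\PA(\tilde U\circ l)\|_{\Hh}^2 .$$
Let $\eta>0$. Since $\tilde U\in C([0,T],H^1)$, a frequency cutoff gives $\tilde U=U_1+U_2$, with $U_1,U_2$ holomorphic, $\|U_1\|_{H^3}\le C_\eta$ and $\|\partial_\al U_2\|_2\le\eta$ on $[0,T]$. By \eqref{A8}, $\|\PA(U_2\circ l)\|_{\Hh}\le C\eta\|\delta h_x\|_2$. By interpolation between $L^2$ and $\dot H^1$,
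$$\|\PA(U_1\circ l)\|_{\Hh}^2\le\|U_1\circ l-U_1\|_{\Hh}^2\le C_\eta\|\delta h\|_2\big(\|\delta h\|_2+\|\delta h_x\|_2\big).$$
Hence
$$\|\PA(\tilde U\circ l)\|_{\Hh}^2\le C\eta^2\|\delta h_x\|_2^2+C_\eta\|\delta h\|_2^2 .$$
In view of \eqref{dh}, we can choose $\eta$ small, and then $C_1$ large, so that $\mathcal F=\mathcal F_1+C_1\mathcal F_2$ is comparable to $\Nc^2$. We have shown that
$$\mathcal F'\le C\lambda(\mathcal F+d_0)+Ce^{-c\lambda^2},\qquad\mathcal F(0)\le Cd_0 .$$
By Gronwall's inequality, $\Nc^2\le Ce^{C\lambda}(d_0+e^{-c\lambda^2})$ on $[0,T]$ for every $\lambda\ge\lambda_0$.

If $d_0=0$, we let $\lambda\to\infty$. If $d_0$ is small and positive, we take $c\lambda^2=\log(1/d_0)$. In either case $\Nc\le Cd_0^{1/3}$, and for the remaining values of $d_0$ this bound is trivial. It controls $\delta u$ and $\delta w$ in $L^2$, and $\delta h$ in $H^1$. Finally,
$$\|\tilde U\circ l-\tilde U\|_2\le\|l-\al\|_\infty\|\M\tilde U_\al\|_2\le C\|\delta h\|_{H^1},$$
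and the same holds for $\tilde W$. This proves \eqref{stabineq}.

\section{The proof of Theorem \ref{main}}\label{exist}

Uniqueness is contained in Theorem~\ref{thC}. For existence we follow the approximation scheme of \cite[\S6.2]{wu}.

\subsection{The mollified data and the passage to the limit}\label{limit}
Let $(U^\ep,W^\ep)$ be the smooth solution with data $(U_0,W_0)(\cdot-i\ep)$. By Theorems~\ref{thA} and \ref{thB}, these solutions exist on an interval $[0,T]$ depending only on $\Es(0)$, with energy at most $C(\Es(0))$. By \S\ref{L2} they are bounded in $\X$, so their time derivatives are bounded in $L^2$.

Along a subsequence they converge to a pair $(U,W)$, locally uniformly on $\overline{\Pm}\times[0,T]$ and weakly in $H^1$ at each time. The limit is Lipschitz in time with values in $L^2$. By Hurwitz's theorem, $W$ has no zero in $\Pm$. We have $W^\ep U^\ep_\al\rightharpoonup WU_\al$, so the bounds on the energy and the norm pass to the limit.

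At each time $b^\ep\rightharpoonup b$ in $H^1$, and hence $b^\ep\to b$ locally uniformly. For every $\eta>0$,
$$\iint_{|\al-\be|<\eta}|q^\ep|^2d\al\,d\be\le2\eta\|U^\ep_\al\|_2^2,\qquad\int_{|\al-\be|>1/\eta}|q^\ep|^2d\be\le8\eta\|U^\ep\|_\infty^2 .$$
So $A^\ep\to A$ boundedly in $L^1_{loc}$. Each nonlinear term of \eqref{S} is thus the product of a strongly and a weakly convergent factor, and $(U,W)$ is a solution.

Since $T$ depends only on the energy, uniqueness gives the continuation statement. The transport of the zeros is contained in \eqref{ratio}. This proves part 1. Theorem~\ref{thC} also shows that $h^\ep\to h$ uniformly.

\subsection{Recovering the water wave equation}
The function $B=WV-b=\PH(WV)-\overline{\PA(WV)}$ is holomorphic. By Lemma~\ref{rough}, $B$ and $U_t$ are continuous in time with values in $L^2$. Let $\mathcal K$ denote the Poisson extension to $\Pm$. We have
$$iA=i-\PA(VU_\al)+\PH(UV_\al),$$
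see \cite[\S5.2.2]{wu}. Hence \eqref{S} is the trace on $\R$ of the following identities between holomorphic functions, which therefore hold in $\Pm$:
\begin{equation}\label{inside}
W_t=BW_z-B_zW,\qquad U_t-BU_z-i=-W\big(i+\partial_z\mathcal K(|U|^2)\big).
\end{equation}
Define
$$\Psi=\Psi_0+\int_0^t\frac BW\,ds,\qquad\mathfrak P=-\Im z-\tfrac12|U|^2+\tfrac12\mathcal K(|U|^2).$$
The first identity in \eqref{inside} says that $(1/W)_t=(B/W)_z$, so $\Psi_z=1/W$. The second is then \eqref{half}. The functions $U,\Psi,\mathfrak P$ are $C^1$ in $\Pm\times[0,T]$, and $U,\mathfrak P$ are continuous up to the boundary.

To treat $\Psi$ at the boundary, define $\Psi^\ep$ in the same way from $(U^\ep,W^\ep)$, starting from $\Psi_0(\cdot-i\ep)$. Then $\partial_t(\Psi^\ep\circ h^\ep)=\bar u^\ep$. So the bounded holomorphic function $\Psi^\ep(\cdot,t)-\Psi^\ep(\cdot,0)$ has the boundary value
$$\Psi_0(x-i\ep)-\Psi_0(\al-i\ep)+\int_0^t\bar u^\ep(x,s)\,ds,\qquad x=(h^\ep)^{-1}(\al,t).$$
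Here $|x-\al|\le C$. Moreover $\Psi_0$ is uniformly continuous on $\overline{\Pm}$, since it is continuous there and its derivative tends to $1$ at infinity. These boundary values are therefore uniformly bounded, and they converge locally uniformly. Their Poisson extensions then converge locally uniformly on $\overline{\Pm}\times[0,T]$. It follows that $\Psi$ is continuous up to the boundary, and that $z=\Psi\circ h$ satisfies
\begin{equation}\label{z}
z(x,t)=\Psi_0(x)+\int_0^t\bar u(x,s)\,ds .
\end{equation}
Thus the interface moves with the fluid. If it is a Jordan curve, then $\Psi(\cdot,t)$ is one-to-one by the argument principle, and \eqref{half} becomes \eqref{euler}, as in \cite[\S2.5]{wu}. This proves part 2.

\subsection{The chord-arc interfaces}
Under the assumptions of part 3, $z(\cdot,t)$ is locally absolutely continuous by \eqref{z}, and $z_x=h_x/w$ almost everywhere. By \eqref{ratio} and \eqref{hx},
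$$|z_x(x,t)-z_x(x,0)|\le C_0t^{1/2}|z_x(x,0)| .$$
Hence the length of each chord and of each arc changes by at most $C_0t^{1/2}$ times the initial length of the arc. If $C_0t^{1/2}\le\delta/2$, every chord of $\Sigma(t)$ is at least $\delta/3$ times as long as its arc. This completes the proof of Theorem~\ref{main}.

\appendix
\section{Basic analysis preparations}\label{app}

Hardy's inequality and the definition of $\M$ give
\begin{equation}\label{A1}
\|\D f\|_\infty\lec\|f'\|_2,\qquad\Big|\frac{\Delta f}{\al-\be}\Big|\le\min\{\M f'(\al),\M f'(\be)\}.
\end{equation}
By the Cauchy--Schwarz inequality, \eqref{A1} and Fubini's theorem,
\begin{gather}
\Big\|\int\frac{|\Delta f||\Delta g|}{(\al-\be)^2}|\psi(\be)|\,d\be\Big\|_2\lec\|g'\|_2\min\big\{\|f'\|_2\|\psi\|_2,\ \|f\|_{\Hh}\|\psi\|_\infty\big\},\label{A2}\\
|[f,\HH]g|\le\tfrac1\pi\|g\|_2\,\D f,\qquad\|[f,\HH]g\|_2\lec\|f\|_{\Hh}\|g\|_2 .\label{A3}
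\end{gather}
With $\B$ taken as a principal value, the estimate for Calder\'on's commutator (see \cite[Proposition A.6]{wu}) gives
\begin{equation}\label{A4}
\|\B(f,g)\|_2\lec\|f'\|_2\|g\|_\infty .
\end{equation}
By Plancherel's theorem,
\begin{equation}\label{A5}
i\int f'\bar f=\|f\|_{\Hh}^2-2\|\PA f\|_{\Hh}^2 .
\end{equation}

\begin{lemma}
If $F\in H^1$ is holomorphic and $\phi$ is bounded and Lipschitz, then
\begin{equation}\label{A6}
\|\PA(\phi F)\|_{\Hh}\lec\|F\D\phi\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
Regard functions as multiplication operators on $L^2$. On the Fourier side, $\PA f\PH$ has the kernel $c\hat f(\xi-\eta)1_{\eta<0<\xi}$. So its Hilbert--Schmidt norm is a constant multiple of $\|\PA f\|_{\Hh}$. Since $\PA F\PH=0$, we have $\PA\phi F\PH=\PA[\PA,\phi]F\PH$. The operator $[\PA,\phi]F$ has the kernel $c\,\Delta\phi\,F(\be)/(\al-\be)$, whose $L^2$ norm is a constant multiple of $\|F\D\phi\|_2$.
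\end{proof}

If $\|f\|_{H^{1/2}}\le M$, then for $p\ge2$ and $\lambda\ge\lambda_0(M)$,
\begin{equation}\label{A7}
\|f\|_p\lec M\sqrt p,\qquad\|(\M f-\lambda)_+\|_2\le C(M)e^{-c(M)\lambda^2}.
\end{equation}
The first bound follows from the Hausdorff--Young and H\"older inequalities. For the second, use $\|(\M f-\lambda)_+\|_2^2\le\lambda^{2-p}\|\M f\|_p^p$ with $p$ a small multiple of $\lambda^2$. The norm of $\M$ on $L^p$ is bounded uniformly for $p\ge2$.

Finally, let $l$ be an increasing bi-Lipschitz map of $\R$ with $l'-1\in L^2$, and let $f\in H^1$. With $C$ depending only on the bi-Lipschitz constant of $l$,
\begin{equation}\label{A8}
\begin{aligned}
\|(\HH f)\circ l-\HH(f\circ l)\|_{\Hh}&\le C\|l'-1\|_2\|f'\|_2,\\
\|(\HH f)\circ l-\HH(f\circ l)\|_2&\le C\|l'-1\|_2\|f\|_\infty .
\end{aligned}
\end{equation}
This is \cite[Proposition 5.3]{wu} when $l$ is $C^1$. The general case follows by mollifying $l$ and taking weak limits.

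\end{document}
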